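\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Zb}{\overline{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\sR}{{}^*\!R}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Green functions and Glauberman base change]{Green functions, character sheaves and Glauberman base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glauberman degree-divisibility rests on a congruence modulo a prime $r$ between the Green functions of $G(\F_q)$ and $G(\F_{q^r})$. We show that this congruence needs no hypothesis on $r$, and we extend it to Levi subgroups and prime powers. It follows that Lusztig's comparison of cohomological induction with the induction of character sheaves holds for every $q$. We then prove two exact forms of the congruence. For $r$ beyond a bound depending only on the root datum, the Glauberman correspondence matches the characteristic functions of character sheaves, up to a Galois twist. For simple $G$, it commutes with Lusztig induction whenever it is defined.
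\end{abstract}
\maketitle

\section{Introduction}

Our subject is the passage from $G(\F_q)$ to $G(\F_{q^r})$ for a reductive group $G$, but the question originates with coprime actions on arbitrary finite groups. Let $\sigma$ be an automorphism of a finite group $\Gamma$ with $\sigma^r=1$, where $r$ is a prime not dividing $|\Gamma|$. Glauberman \cite{Gl} constructed a bijection $\theta\mapsto\theta^*$ from $\Irr(\Gamma)^\sigma$ onto $\Irr(\Gamma^\sigma)$, and signs $\varepsilon_\theta$, such that $\theta|_{\Gamma^\sigma}-\varepsilon_\theta\theta^*$ is $r$ times a virtual character. (For $r=2$ we take $\varepsilon_\theta=1$.) Hartley and Turull \cite{HT} reduced the assertion that $\theta^*(1)$ divides $\theta(1)$ to the congruence
\begin{equation}\label{cc}
Q_{T,F}(u)\equiv Q_{T,F^r}(u)\bmod r\qquad\text{if } r\nmid|G^{F^r}|
\end{equation}
for the Green functions of Deligne and Lusztig \cite{DL}. This was proved by Geck \cite{Ge2}, using character sheaves and the Lusztig--Shoji algorithm.

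Let $G$ be connected reductive over $\overline{\F}_p$, with Weyl group $W$. Unless we say otherwise, $F$ is the Frobenius map of an $\F_q$-structure. We write $H_n=H^{F^n}$ for any $F$-stable subgroup $H$. Let $L$ be an $F$-stable Levi subgroup of a parabolic subgroup, which need not be $F$-stable itself, and let $R_{L_n}^{G_n}$ be Lusztig induction. For unipotent $u\in G_1$ and $v\in L_1$ put
\[Q_n(u,v):=|C_L(v)_n:C_L^\circ(v)_n|\cdot R_{L_n}^{G_n}(1_v)(u),\]
where $1_v$ is the indicator function of the $L_n$-class of $v$. If $L=T$ is a torus, then $Q_n(u,1)=Q_{T,F^n}(u)$.

\medskip\noindent{\bf Theorem A} (The congruence). \textit{Let $r\neq p$ be any prime and let $r^k\mid n$, $k\geq1$. Then $Q_n(u,v)$ and $Q_{n/r}(u,v)$ lie in $\Z_{(r)}$, and
\[Q_n(u,v)\equiv Q_{n/r}(u,v)\bmod r^k.\]
For a torus $L$ this holds whenever some power of $F$ is a Frobenius map. In the same generality, the congruence in \eqref{cc} holds for every prime $r$, including $r=p$.}
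\medskip

The proof does not use character sheaves, and the method can therefore be used to learn something about them. Lusztig's comparison theorem \cite[1.14, 9.2]{L90} requires $q$ to be large. Shoji removed this condition for groups with connected centre. In general, for instance for $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$, its removal is posed as a problem in \cite[\S1]{Ge3}. The notation in the next two statements is recalled in \S\ref{cs}.

\medskip\noindent{\bf Theorem B} (Comparison for all $q$). \textit{Let $A_0$ be an $F$-stable cuspidal character sheaf on $L$, let $\varphi_0\colon F^*A_0\xrightarrow{\sim}A_0$, and let $(K,\varphi)$ be the induced complex on $G$. Then, for all $p$ and $q$,
\[\chi_{K,\varphi}=R_{L_1}^{G_1}(\chi_{A_0,\varphi_0}).\]}

Now let $r\nmid|G_1|$, and let $\sigma$ be the automorphism of $G_r$ induced by $F$. Counting fixed points gives $|G_r|\equiv|G_1|\bmod r$, so we are in the situation of \eqref{cc}. Following Cotner \cite{Co}, define \emph{base change} by $b(\theta^*):=\varepsilon_\theta\theta$. Extended linearly, $b$ is an isometry from the class functions on $G_1$ onto the span $I(G)$ of $\Irr(G_r)^\sigma$. For $r\nmid N$, let $\tau_r$ be the automorphism of $\Q(\mu_N)$ that raises roots of unity to the $r$-th power.

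\medskip\noindent{\bf Theorem C} (Base change of character sheaves). \textit{There is a constant $D$, depending only on the root datum, with the following property. Let $A$ be an $F$-stable character sheaf with a normalised isomorphism $\varphi$, and let $\chi_{A,\varphi}$ take its values in $\Q(\mu_N)$. Then
\[\chi_{A,\varphi^{(r)}}=b(\tau_r\circ\chi_{A,\varphi})\]
for all primes $r>D$ not dividing $N|G_1|$. If $Z(G)$ is connected, then $\varphi$ can be chosen so that $N$ is the exponent $e$ of $G_1$.}
\medskip

This identity, for $r\equiv1\bmod e$ and without the twist, was conjectured by Geck \cite[Conj.~2.8]{Ge3} as a geometric version of \eqref{cc}. He proved it for large $p$ and $q$, for groups with simply connected derived subgroup, and under a stronger congruence condition on $r$ \cite[Theorem~4.4]{Ge3}. Theorem~C gives the conjecture exactly as stated if $Z(G)$ is connected. In general it gives the conjecture with $e$ replaced by $\operatorname{lcm}(e,N)$, for all $p$ and $q$, and it covers the other residue classes too. We have not shown that $N=e$ is always possible, nor that $D$ can be omitted.

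For Lusztig induction we can omit the constant. Cotner \cite[Theorem~1.2]{Co} showed that $b$ commutes with Lusztig induction and restriction once $r$ exceeds a constant, which in his proof is at least $|W|^2$. The exact range is as follows.

\medskip\noindent{\bf Theorem D} (Base change of Lusztig induction). \textit{Let $r$ be any prime not dividing $|G_1|$. We have
\[b\circ R_{L_1}^{G_1}=R_{L_r}^{G_r}\circ b\qquad\text{and}\qquad b\circ\sR_{L_1}^{G_1}=\sR_{L_r}^{G_r}\circ b\]
for all $F$-stable Levi subgroups $L$ if and only if no orbit of $F$ on the simple factors of $G$ has length divisible by $r$. In particular, both identities always hold if $G$ is simple or split.}
\medskip

Theorems B--D are not claimed for Suzuki and Ree groups.

Section~\ref{s2} collects the tools. The use of restriction of scalars is due to Digne \cite{Di}, and the idea of descending from large $q$ along extensions of large prime degree is due to Cotner \cite{Co}. Theorems A and B are proved in Section~\ref{s3}. By an argument of Geck \cite[Prop.~4.1]{Ge3}, Theorem~C reduces to a bound on denominators, which we establish in Section~\ref{s4}. Section~\ref{s5} contains the proof of Theorem~D. For background we refer to \cite{DM}.

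\section{Lusztig induction and character sheaves}\label{s2}

We identify $\overline{\Q}_\ell$ with $\mathbb C$ and write $\Zb$ for the ring of algebraic integers. ``Levi subgroup'' means $F$-stable Levi subgroup.

\subsection{Lusztig induction}
Let $\cL(x,X)\in\Z$ be the Lefschetz number of an automorphism $x$ of finite order on $H_c^*(X)$. If $s$ has order prime to $p$ and commutes with an automorphism $z$ of $p$-power order, then \cite[3.2]{DL}
\begin{equation}\label{fix}
\cL(sz,X)=\cL(z,X^s).
\end{equation}
Let $P=LU$ be parabolic. The group $G_n\times L_n$ acts on
\[\{xU\in G/U\mid x^{-1}F^n(x)\in UF^n(U)\}\]
by $(g,l).xU=gxl^{-1}U$. With $\Xi_n(g,l)$ denoting the Lefschetz number,
\[R_{L_n}^{G_n}(f)(g)=|L_n|^{-1}\sum_{l\in L_n}\Xi_n(g,l)f(l).\]
The function $\Xi_n$ does not depend on $P$, by a theorem of Gaitsgory, Rozenblyum and Varshavsky \cite[8.7.2]{GRV}. If $L$ is a torus, this is \cite[4.3]{DL}, which also covers Suzuki and Ree groups. The Mackey formula
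\[\sR_{L_1}^{G_1}R_{M_1}^{G_1}=\sum_{g\in L_1\backslash S(L,M)^F/M_1}R_{(L\cap{}^gM)_1}^{L_1}\,\sR_{(L\cap{}^gM)_1}^{{}^gM_1}\operatorname{ad}(g)\]
holds without restriction, by \cite{BM} and \cite[Theorem~1.1]{Co}. Here $S(L,M)$ is the set of all $g$ such that $L\cap{}^gM$ contains a maximal torus.

\subsection{Restriction of scalars}
Put
\[Y_n:=\{(x_iU)_{i\in\Z/n}\mid x_i^{-1}F(x_{i-1})\in UF(U)\text{ for all }i\}.\]
Let $(g,l)\in G_n\times L_n$ act on the $i$-th coordinate through $(F^i(g),F^i(l))$, and let $\sigma$ be the shift $(x_iU)\mapsto(x_{i+1}U)$. Then $(G_n\times L_n)\rtimes\langle\sigma\rangle$ acts on $Y_n$, where $\sigma$ has order $n$ and acts on $G_n\times L_n$ as $F$. The subgroup $L_n$ acts freely. For $d\mid n$, the fixed point set of $\sigma^d$ is $Y_d$.

\begin{lem}[Cf.\ \cite{Di}, \cite{Co}]\label{res}
We have $\cL(z,Y_n)=\Xi_n(z)$ for $z\in G_n\times L_n$. If $r\neq p$ is a prime not dividing $|G_1|$, then $\Xi_r$ is $\sigma$-invariant and $\Xi_r(z)\equiv\Xi_1(z)\bmod r$ for $z\in G_1\times L_1$.
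\end{lem}

\begin{proof}
$Y_n$ is the Deligne--Lusztig variety for the group $G^n$, the map $(x_i)\mapsto(F(x_{i-1}))$, and the parabolic subgroup $P^n$. We may replace $P^n$ by $P\times F(P)\times\dots\times F^{n-1}(P)$ without changing Lefschetz numbers. Then the coordinate $x_0U$ determines the others, and we get the variety that defines $\Xi_n$. In the second assertion $z$ has order prime to $r$. So \eqref{fix} gives $\Xi_1(z)=\cL(z\sigma,Y_r)$, and this integer is congruent to $\cL(z,Y_r)$ modulo $r$.
\end{proof}

\subsection{Absolutely cuspidal functions}\label{cusp}
A class function on $M_1$ is \emph{absolutely cuspidal} if its Lusztig restriction to each proper Levi subgroup of $M$ vanishes. Let $V_M(G)$ be the image of the space of these functions under $R_{M_1}^{G_1}$. By induction on $\dim G$ and the Mackey formula, the space of class functions on $G_1$ is the orthogonal sum of the $V_M(G)$, with $M$ running over the $G_1$-classes of Levi subgroups.

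For absolutely cuspidal $f$ on $M_1$, only the terms with ${}^gM\subseteq L$ survive in the Mackey formula. Hence $R_{L_1}^{G_1}\,\sR_{L_1}^{G_1}$ acts on $V_M(G)$ as the scalar
\[c(M,L):=|\{gL_1\in G_1/L_1\mid M\subseteq{}^gL\}|.\]
This is at most $|W|$, since a maximal torus has at most $|W|$ fixed points on $G/L$.

\subsection{Integrality}
For a prime $r$, call a class function on a finite group \emph{$r$-integral} if its inner products with all irreducible characters lie in $\Zb\otimes\Z_{(r)}$.

\begin{lem}\label{br}
A class function $f$ supported on $r$-elements is $r$-integral if and only if its restriction to a Sylow $r$-subgroup is $r$-integral.
\end{lem}

\begin{proof}
By Brauer's induction theorem it suffices to consider subgroups $X\times X'$, where $X$ is an $r$-group and $X'$ is an $r'$-group. On such a subgroup, $f$ is the product of $f|_X$ with $|X'|^{-1}$ times the regular character of $X'$.
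\end{proof}

\subsection{Character sheaves}\label{cs}
Let $A$ be a character sheaf and let $\varphi\colon F^*A\xrightarrow{\sim}A$. The iterate $\varphi^{(n)}$ defines a $\sigma$-invariant characteristic function $\chi_{A,\varphi^{(n)}}$ on $G_n$. Let $c$ be the codimension of the support of $A$. We call $\varphi$ \emph{normalised} if, for all $n$, the eigenvalues of $\varphi^{(n)}$ at the $F^n$-fixed points of the open stratum of the support are $q^{nc/2}$ times roots of unity \cite[25.1]{LCS}. This determines $\varphi$ up to a root of unity. We need the following facts, which hold for all $p$ by \cite{L12}.

\begin{itemize}
\item[(a)] The normalised functions $\chi_{A,\varphi}$ form an orthonormal basis of the class functions on $G_1$. Their values are cyclotomic, and complex conjugation corresponds to Verdier duality \cite[\S25]{LCS}. The eigenvalues of $\varphi$ on all stalks lie in $\Zb$ \cite[Theorem~A.4]{Ge3}.
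\item[(b)] An $F$-stable cuspidal character sheaf $A_0$ on $L$ with normalised $\varphi_0$ induces a pair $(K,\varphi)$ on $G$, compatibly with iteration \cite[\S8]{LCS}. The complex $K$ is a direct sum of character sheaves. On the open stratum, $\varphi$ has the eigenvalue property above, so its eigenvalues on the multiplicity spaces are roots of unity. Conversely, by the inversion formula \cite[10.4--10.6]{LCS}, $|W|\chi_{A,\varphi}$ is a $\Zb$-linear combination of such functions $\chi_{K,\varphi}$, for every $A$ with normalised $\varphi$.
\item[(c)] Theorem~B holds for all sufficiently large $q$, with a bound depending only on the root datum \cite[1.14, 9.2]{L90}.
\end{itemize}

Let $(K,\varphi)$ be as in (a) or (b), and let $\chi_{K,\varphi}$ take its values in $\Z[\mu_N]$. At $g\in G_1$, the eigenvalues of $\varphi^{(r)}$ are the $r$-th powers of those of $\varphi$. For odd primes $r\nmid N$ we therefore have
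\begin{equation}\label{frob}
\chi_{K,\varphi^{(r)}}(g)\equiv\chi_{K,\varphi}(g)^r\equiv\tau_r(\chi_{K,\varphi}(g))\bmod r\Zb.
\end{equation}

\section{Varying the ground field}\label{s3}

\begin{proof}[Proof of Theorem A]
Replacing $F$ by a power, we may assume that $n=r^k$. Put $H=C_L^\circ(v)$ and $z=(u,v)$. Then $Q_d:=Q_d(u,v)=\Xi_d(z)/|H_d|$ for all $d$. The group $H_n\rtimes\langle\sigma\rangle$ acts on $Y_n$ and commutes with $z$. Define a class function $\psi$ on this group by $\psi(x)=\cL(zx,Y_n)$ if $x$ is an $r$-element, and $\psi(x)=0$ otherwise. By Lemma~\ref{br}, $\psi$ is $r$-integral. Hence so is the function
\[\bar\psi(\sigma^j):=|H_n|^{-1}\sum_{h\in H_n}\psi(h\sigma^j)\]
on $\langle\sigma\rangle$.

Let $d=\gcd(j,n)$, and let $x=h\sigma^j$ satisfy $\psi(x)\neq0$. By \eqref{fix}, $x$ has a fixed point on $Y_n$. Since $H_n$ acts freely, $\langle x\rangle\cap H_n=1$. So $\langle x\rangle$ has a generator $h'\sigma^d$ with $h'F^d(h')\cdots F^{n-d}(h')=1$. By Lang's theorem $h'=y^{-1}F^d(y)$ for some $y\in H$, and the last equation says that $y\in H_n$. Thus $x$ is $H_n$-conjugate to $\sigma^j$.

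There are $|H_n:H_d|$ such conjugates. By \eqref{fix} and Lemma~\ref{res}, each contributes $\cL(z,Y_d)=\Xi_d(z)$. We conclude that $\bar\psi(\sigma^j)=Q_d$. In particular $Q_d\in\Z_{(r)}$ for $d\mid n$. The inner product of $\bar\psi$ with a faithful linear character of $\langle\sigma\rangle$ is
\[\frac1n\sum_{d\mid n}\mu(n/d)Q_d=\frac{Q_n-Q_{n/r}}{r^k}.\]
This lies in $\Z_{(r)}$, as required. If $L$ is a torus, the argument applies whenever some power of $F$ is a Frobenius map.

It remains to consider \eqref{cc} for $r=p$. An integer-valued virtual character is constant modulo $p$ on $p$-elements, and $Q_{T,F}$ takes the value $1$ on regular unipotent elements \cite[9.16]{DL}. So both sides of \eqref{cc} are congruent to $1$.
\end{proof}

\begin{exmp}
The modulus in Theorem~A is best possible. For the split torus of $\mathrm{GL}_2$ and $q=2$ we have $Q_n(1,1)=2^n+1$, and $2^{3^k}-2^{3^{k-1}}$ is not divisible by $3^{k+1}$. The index in the definition of $Q_n$ cannot be dropped either: take $L=G$ and elements $u,v$ that are conjugate in $G_r$ but not in $G_1$.
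\end{exmp}

\begin{proof}[Proof of Theorem B]
We may assume that $\varphi_0$ is normalised. Choose $N$ such that $\chi_{K,\varphi}$ and $\chi_{A_0,\varphi_0}$ take their values in $\Z[\mu_N]$. Let $r\equiv1\bmod N$ be a prime so large that $r\nmid 2p|G_1|$ and \S\ref{cs}(c) applies to $F^r$. For $g\in G_1$ we compute modulo $r\Zb$:
\begin{align*}
|L_1|\,\chi_{K,\varphi}(g)&\equiv|L_r|\,\chi_{K,\varphi^{(r)}}(g)=\sum_{l\in L_r}\Xi_r(g,l)\,\chi_{A_0,\varphi_0^{(r)}}(l)\\
&\equiv\sum_{l\in L_1}\Xi_r(g,l)\,\chi_{A_0,\varphi_0^{(r)}}(l)\equiv\sum_{l\in L_1}\Xi_1(g,l)\,\chi_{A_0,\varphi_0}(l).
\end{align*}
The first congruence is \eqref{frob}. The second holds because the summand is constant on the $\sigma$-orbits in $L_r$. The third follows from Lemma~\ref{res} and \eqref{frob}.

The first and last terms are algebraic integers that do not depend on $r$. They are congruent modulo infinitely many primes, so they are equal.
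\end{proof}

\section{Bounding the denominators}\label{s4}

In this section, ``bounded'' means bounded in terms of the root datum, independently of $p$ and $q$.

\begin{thm}\label{den}
There is an integer $m\geq1$, depending only on the root datum, such that $m\langle\chi_{A,\varphi},\theta\rangle\in\Zb$ for all $F$-stable character sheaves $A$ with normalised $\varphi$ and all $\theta\in\Irr(G_1)$.
\end{thm}

The difficulty is at the prime $p$. We begin with groups with connected centre.

\begin{lem}\label{sh}
Let $Z(G)$ be connected and $\varphi$ be normalised. Then $\chi_{A,\varphi}$ is a root of unity times a class function $X$ whose multiplicities have bounded denominators and lie in $\Q(\mu_e)$.
\end{lem}

\begin{proof}
By Shoji's theorem, $\chi_{A,\varphi}=\zeta X$ for an almost character $X$ in the sense of \cite[4.24]{L1} and a scalar $\zeta$; see \cite[5.7]{S1}, \cite[3.2, 4.1]{S2}, and \cite[2.7]{Ge1} for arbitrary $p$. We can scale $X$ so that it has norm $1$ and its multiplicities are, up to sign, entries of a Fourier matrix. Then $|\zeta|=1$. These entries are real and have bounded denominators. They are rational unless $G$ has a factor of type $E_8$, in which case they lie in $\Q(\sqrt5)$ and $5\mid e$.

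Put $f^\dagger(g)=\overline{f(g^{-1})}$. Then $X^\dagger=X$, so $\chi_{A,\varphi}^\dagger=\zeta^{-2}\chi_{A,\varphi}$. By \S\ref{cs}(a), $\chi_{A,\varphi}^\dagger$ is also a normalised characteristic function, namely of the pull-back of the dual of $A$ under inversion. This sheaf must be $A$, and so $\zeta^2$ is a root of unity.
\end{proof}

Let $\cE$ be an $F$-stable irreducible cuspidal local system on a unipotent class $\cO$ of a connected reductive group $H$. Together with the constant sheaf on $Z(H)^\circ$, it defines a cuspidal character sheaf. Let $\chi_\cE$ be the function on $H_1$ that agrees with a normalised characteristic function of this sheaf on unipotent elements and vanishes elsewhere.

\begin{lem}\label{uni}
A bounded positive integer multiple of $\chi_\cE$ is $p$-integral.
\end{lem}

\begin{proof}
By Lemma~\ref{br}, the assertion only concerns the restriction to a Sylow $p$-subgroup. So we may replace $H$ by the simply connected cover of its derived subgroup. Decomposing into factors and replacing $F$ by a power, we may assume that $H$ is simple and simply connected. Let $\xi$ be the character by which $Z(H)$ acts on $\cE$. If $\xi=1$, we can pass in the same way to the adjoint group and apply Lemma~\ref{sh}.

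Now let $\xi\neq1$. By Lusztig's classification \cite[\S\S10, 14, 15]{LIC}, $(\cO,\cE)$ is the only cuspidal pair on a unipotent class with central character $\xi$. Consider the following three orthogonal projections on the class functions of $H_1$, written as matrices with respect to $\Irr(H_1)$.
\begin{itemize}
\item $\Pi_1$ is multiplication by the indicator function of the unipotent elements. Its entries are $p$-integral by Lemma~\ref{br}.
\item $\Pi_2$ projects onto the $\xi$-eigenspace of the group $H^1(F,Z(H))$ of diagonal automorphisms. Its entries are $p$-integral, because this group has order prime to $p$.
\item $\Pi_3$ projects onto the absolutely cuspidal functions. By \S\ref{cusp},
\[\Pi_3=\prod_L\prod_{j=1}^{|W|}\bigl(1-j^{-1}R_{L_1}^{H_1}\,\sR_{L_1}^{H_1}\bigr),\]
where $L$ runs over the classes of proper Levi subgroups and $W$ is the Weyl group of $H$. So its entries have bounded denominators.
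\end{itemize}
These projections commute, because Lusztig induction and restriction commute with $\Pi_1$ and are equivariant under automorphisms.

The unipotently supported class functions are spanned by the generalised Green functions. Those attached to proper Levi subgroups span the orthogonal complement of the functions $\chi_{\cE'}$ with $\cE'$ cuspidal on $H$ \cite[\S24]{LCS}. By Theorem~B and transitivity, this complement consists exactly of the unipotently supported functions orthogonal to the image of $\Pi_3$. So the $\chi_{\cE'}$ span the image of $\Pi_1\Pi_3$. By the uniqueness of $\cE$, the product $\Pi_1\Pi_2\Pi_3$ is the projection onto the line spanned by the unit vector $\chi_\cE$. Writing $c_\theta=\langle\chi_\cE,\theta\rangle$, we find that all the numbers $c_\theta\overline{c_{\theta'}}$ are $p$-integral up to a bounded factor.

Let $\gamma$ be the graph automorphism if $H$ has type $A_n$ ($n\geq2$), $D_{2n+1}$ or $E_6$, and the identity otherwise. Then $\gamma$ commutes with $F$ and inverts $Z(H)$. Both $\overline{\chi_\cE}$ and $\chi_\cE\circ\gamma$ are normalised functions attached to the unique cuspidal pair with central character $\xi^{-1}$. So $\overline{\chi_\cE}=\omega\,\chi_\cE\circ\gamma$ for a root of unity $\omega$. For $\theta'=\bar\theta\circ\gamma^{-1}$ this gives $\overline{c_\theta}=\omega c_{\theta'}$, hence $c_\theta\overline{c_{\theta'}}=\omega c_\theta^2$. Thus $c_\theta^2$, and therefore $c_\theta$, is $p$-integral up to a bounded factor.
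\end{proof}

\begin{proof}[Proof of Theorem~\ref{den}]
Lusztig induction preserves virtual characters. By \S\ref{cs}(b) and Theorem~B, we may therefore assume that $A$ is cuspidal. Write $\chi=\chi_{A,\varphi}$, $Z=Z(G)^\circ$ and $\bar G=G/Z$. By cleanness \cite{L12}, $A$ is the extension by zero of a local system on the inverse image $\Sigma$ of a class of $\bar G$. The elements of that class have unipotent connected centralisers \cite[2.8]{LIC}.

Both $\chi$ and $\theta$ transform under $Z_1$ by linear characters. If these differ, then $\langle\chi,\theta\rangle=0$. Otherwise
\[\langle\chi,\theta\rangle=\sum_{\bar g}\frac{\chi(g)\overline{\theta(g)}}{|C_{\bar G}(\bar g)_1|},\]
where $\bar g$ runs over representatives of the $\bar G_1$-classes in $(\Sigma/Z)^F$, and $g\in G_1$ lifts $\bar g$. Each denominator is a power of $p$ times a divisor of the order of a component group, which is bounded. This deals with all primes other than $p$.

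For semisimple $s\in G_1$, put $H=C_G^\circ(s)$. Let $\chi_s$ be the function on $H_1$ that takes the value $\chi(su)$ at unipotent $u$ and vanishes elsewhere. All unipotent elements of $C_G(s)$ lie in $H$, so
\[\langle\chi,\theta\rangle=\sum_s|C_G(s)_1:H_1|^{-1}\langle\chi_s,\theta(s\,\cdot)\rangle_{H_1},\]
with $s$ running over the semisimple classes of $G_1$. The indices are prime to $p$, and $\theta(s\,\cdot)$ is a $\Zb$-linear combination of characters of $H_1$.

If $\chi_s\neq0$, then $Z(H)^\circ=Z$. The unipotent $u\in H$ with $su\in\Sigma$ form finitely many classes, and on them the local system pulls back to a direct sum of cuspidal local systems \cite[2.7--2.10]{LIC}, \cite[7.11]{LCS}. The power of $q$ in the normalisation is the same for $G$ and $H$, since $\dim C_G(su)=\dim C_H(u)$. Hence $\chi_s$ is a $\Zb$-linear combination of functions $\chi_\cE$. Only finitely many root data occur for $H$, so Lemma~\ref{uni} completes the proof.
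\end{proof}

\begin{proof}[Proof of Theorem C]
We follow \cite[Prop.~4.1]{Ge3}, keeping track of the Galois twist. Put $D=2m$, $\chi=\tau_r\circ\chi_{A,\varphi}$ and $\chi'=\chi_{A,\varphi^{(r)}}$. Let $b(f)$ be the orthogonal projection of $\chi'$ to $I(G)$. By Theorem~\ref{den} for $F$ and for $F^r$, the functions $m\chi$, $m\chi'$ and $mf$ have multiplicities in $\Zb$.

The function $\chi'$ is $\sigma$-invariant, and the characters in a $\sigma$-orbit have the same restriction to $G_1$. Together with the defining property of $b$, this shows that $m\chi'\equiv mf\bmod r\Zb$ on $G_1$. By \eqref{frob}, $m(f-\chi)$ takes its values in $r\Zb$. Since $r\nmid|G_1|$, its multiplicities also lie in $r\Zb$.

The multiplicities of $\chi$ and $\chi'$ are cyclotomic, and both functions have norm $1$. As complex conjugation commutes with all automorphisms of a cyclotomic field, all conjugates of these multiplicities have absolute value at most $1$. So all conjugates of the multiplicities of $m(f-\chi)$ have absolute value at most $2m<r$. Hence $f=\chi$. Finally $\|b(f)\|=1=\|\chi'\|$ gives $\chi'=b(f)$. The last assertion of the theorem follows from Lemma~\ref{sh}.
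\end{proof}

\section{Proof of Theorem D}\label{s5}

Let $r\nmid|G_1|$. We abbreviate $R_L=R_{L_1}^{G_1}$ and $R'_L=R_{L_r}^{G_r}$, and similarly for restriction.

Suppose that $r$ divides the length of an $F$-orbit of simple factors. Then $|W^{F^r}|>|W^F|$. For a maximally split torus $T$, these two numbers are $\|R'_T(1)\|^2$ and $\|R_T(1)\|^2$. As $b$ is an isometry, $bR_T(1)\neq R'_Tb(1)$.

From now on we assume that there is no such orbit and that $G$ is not a torus. Let $J$ be a simple factor. Its orbit contributes a group of Lie type whose order divides $|G_1|$. The order formulae and Fermat's theorem give the following lower bounds for $r$, which include the types ${}^2\!A$, ${}^2\!D$ and ${}^2\!E_6$. The last row will be used in Lemma~\ref{choice}.
\[\begin{array}{c|cccccccc}
J&A_{n-1}&B_n,C_n,D_n&{}^3\!D_4&G_2&F_4&E_6&E_7&E_8\\\hline
r\geq&n+2&2n+1&5&5&11&11&17&17\\
\kappa(J)&n&2n&8&6&24&40&72&240
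\end{array}\]
In type $E_8$ we also have $r\neq19$. Hence
\begin{equation}\label{num}
2\kappa(J)<r^2\qquad\text{unless $J$ has type $E_8$ and $r=17$.}
\end{equation}
Let $\widetilde W$ be the group of permutations of the roots generated by $W$ and $F$. By the table and our assumption, $r\nmid|\widetilde W|$. This condition implies the one on orbits, and it passes to Levi subgroups.

\begin{lem}\label{mult}
For $\lambda\in\Irr(L_1)$ and $\theta\in\Irr(G_1)$ we have
\[\langle R'_Lb\lambda,b\theta\rangle\equiv\langle R_L\lambda,\theta\rangle\bmod r.\]
\end{lem}

\begin{proof}
By Lemma~\ref{res}, and because $r\nmid|G_1\times L_1|$, the restriction of $\Xi_r$ to $G_1\times L_1$ is congruent to $\Xi_1$ modulo $r$ times a virtual character. The constituents of $\Xi_r$ that are not $\sigma$-invariant come in orbits of length $r$ and contribute nothing modulo $r$. The character $b\theta\otimes\overline{b\lambda}$ restricts to $\theta\otimes\bar\lambda$ modulo $r$. Now compare coefficients.
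\end{proof}

Fix an $F$-stable maximal torus $T\subseteq L$ with dual torus $T^*$. The Deligne--Lusztig characters $R_{y,t}$ of $G_n$ are labelled by the $W$-orbits of pairs $(y,t)$, where $t\in T^*$ and $y$ lies in
\[\mathcal Z_n(t):=\{y\in WF^n\mid y(t)=t\}.\]
The geometric Lusztig series of $G_n$ are labelled by the $F^n$-stable orbits $Wt$, and $\sigma$ permutes them through the action of $F$. Let $Wt$ be $F$-stable. Then $\mathcal Z_n(t)$ is a coset of the stabiliser $W(t)$. Since $r\nmid|\widetilde W|$, the map $y\mapsto y^r$ is a bijection $\mathcal Z_1(t)\to\mathcal Z_r(t)$. Passing from $(y,t)$ to $(y^r,t)$ amounts to keeping the torus and composing its character with the norm map.

\begin{lem}\label{inv}
$R'_L$ maps $I(L)$ into $I(G)$, and $\sR'_L$ maps $I(G)$ into $I(L)$.
\end{lem}

\begin{proof}
Let $y\in\mathcal Z_1(t)$ and $j=|\widetilde W|$. Then $F^j=y^j$ commutes with $W$ and fixes $t$. So $F$ acts on $Wt$ with order prime to $r$. Consequently, a geometric series of $L_r$ is $\sigma$-stable if and only if the corresponding series of $G_r$ is. Lusztig induction and restriction respect geometric series. It therefore suffices to show, for $G$ and likewise for $L$, that every character $\theta$ in a $\sigma$-stable series is $\sigma$-invariant. We shall use only that $r\nmid|\widetilde W|$ and that $r$ exceeds the order of the centre of each simply connected simple factor.

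First let $Z(G)$ be connected. By \cite[4.23]{L1}, the size of the series $Wt$ of $G_n$ depends only on the type of the root system of $t$, twisted by $\mathcal Z_n(t)$. This type is the same for $n=1$ and $n=r$. So the $\sigma$-stable series of $G_r$ contain $|\Irr(G_1)|$ characters in total. By Shintani's bijection between the $\sigma$-conjugacy classes of $G_r$ and the classes of $G_1$, this number equals $|\Irr(G_r)^\sigma|$. Every invariant character lies in a stable series, so the claim follows.

In general, choose a regular embedding $G\subseteq\hat G$. By the bijection $y\mapsto y^r$, the character $\theta$ occurs in the Lusztig induction of some $\lambda\circ\mathrm{Norm}$, where $\lambda\in\Irr(S_1)$ for an $F$-stable maximal torus $S$. Extending $\lambda$ to the corresponding torus of $\hat G$, we find a character $\hat\theta$ above $\theta$ in a $\sigma$-stable series of $\hat G_r$. By the first case, $\hat\theta$ is invariant.

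The constituents of $\hat\theta|_{G_r}$ form one orbit under $H^1(F^r,Z(G)/Z(G)^\circ)$. Now $Z(G)/Z(G)^\circ$ is a quotient of the product of the centres of the simply connected simple factors. So it is an $r'$-group on which $F$ acts with order prime to $r$. Hence the cohomology group is an $r'$-group on which $\sigma$ acts trivially. It follows that $\sigma$ fixes one of the constituents, and then all of them.
\end{proof}

By Lemma~\ref{inv} and adjunction, it suffices to prove that
\[\Delta_L:=R'_Lb-bR_L\]
vanishes for every proper Levi subgroup $L$. We use induction on $\dim G$, so that both identities of Theorem~D hold for all groups of smaller dimension that satisfy its hypotheses. In particular $\Delta_LR_{M_1}^{L_1}=\Delta_M$ for $M\subseteq L$.

Call a proper Levi subgroup $M$ \emph{settled} if $\Delta_M$ vanishes on the absolutely cuspidal functions of $M_1$. By \S\ref{cusp}, we have to show that every $M$ is settled. We shall use the following observation on virtual characters $x\neq x'$:
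\begin{equation}\label{gap}
x\equiv x'\bmod r\ \text{ and }\ \|x\|=\|x'\|\quad\Longrightarrow\quad\|x-x'\|^2\geq2r^2.
\end{equation}
Indeed, $\|x-x'\|^2=2\|x\|^2-2\langle x,x'\rangle$ is even, it is divisible by $r^2$, and $r$ is odd.

\begin{lem}\label{crit}
Let $L\neq G$. Suppose that $c(M,L)\leq\kappa$ for all unsettled $M$, where $2\kappa<r^2$. Then $\Delta_L=0$.
\end{lem}

\begin{proof}
We first show that $\|R'_Lbf\|=\|R_Lf\|$ for every class function $f$ on $L_1$. The map $F$ acts on $L\backslash S(L,L)/L\cong W_L\backslash W/W_L$ with order prime to $r$, and the groups $L\cap{}^gL$ are connected. So the Mackey formulae for $F$ and for $F^r$ can be indexed by the same representatives $g\in G_1$. The term of $\|R_Lf\|^2$ indexed by $g$ is the inner product of the Lusztig restrictions of $f$ and ${}^gf$ to $L\cap{}^gL$. By induction, $b$ preserves it.

Let $\lambda\in\Irr(L_1)$. Let $\lambda_0$ be its orthogonal projection to the sum of the $V_M(L)$ with $M$ unsettled, so that $\Delta_L\lambda=\Delta_L\lambda_0$. By \S\ref{cusp}, $x=R_L\lambda_0$ lies in a sum of eigenspaces of $R_L\sR_L$ with eigenvalues at most $\kappa$. Hence
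\[\|x\|^2=\langle\sR_Lx,\lambda_0\rangle\leq\|\sR_Lx\|\leq\sqrt\kappa\,\|x\|.\]
Thus $bR_L\lambda_0$ and $R'_Lb\lambda_0$ both have norm at most $\sqrt\kappa$, and $\|\Delta_L\lambda\|^2\leq4\kappa<2r^2$. On the other hand, $R'_Lb\lambda$ and $bR_L\lambda$ are virtual characters of equal norm, and they are congruent modulo $r$ by Lemmas \ref{mult} and \ref{inv}. By \eqref{gap} they are equal.
\end{proof}

\begin{lem}\label{choice}
Suppose that some unsettled Levi subgroup does not contain the simple factor $J$. Then there is a proper Levi subgroup $L$ that contains an unsettled one and satisfies $c(M,L)\leq\kappa(J)$ for all unsettled $M$. If $J$ has type $E_8$ and no unsettled $M$ meets $J$ in a torus, then $\kappa(J)$ can be replaced by $126$.
\end{lem}

\begin{proof}
Let $M_0$ be unsettled, and let $\nu\neq0$ be a cocharacter of $Z(M_0)\cap J$. Let $L$ be the centraliser of all the $F^j\circ\nu$, $j\geq0$. This is a proper Levi subgroup containing $M_0$. An element of $G_1$ that centralises $\nu$ lies in $L$. Therefore $gL_1\mapsto{}^g\nu$ is injective, and $c(M,L)$ is at most the number of conjugates of $\nu$ that are cocharacters of $Z(M)\cap J$.

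Let $E$ be the rational reflection representation of the Weyl group $W_J$. Up to $W_J$, the cocharacters of $Z(M)\cap J$ span a flat of $E$, that is, an intersection of root hyperplanes. Let $\mathcal F$ be the non-empty $W_J$-stable set of non-zero flats that come from unsettled $M$. It suffices to find a non-zero $\nu$ in some member of $\mathcal F$ such that $|W_J\nu\cap E'|\leq\kappa(J)$ for all $E'\in\mathcal F$.

In type $A_{n-1}$, the flats correspond to set partitions of $\{1,\dots,n\}$ with at least two blocks. Let $\nu$ be the indicator vector of a smallest block occurring in $\mathcal F$. A conjugate of $\nu$ in $E'$ is the indicator vector of a single block, so there are at most $n$ of them.

In types $B_n$, $C_n$ and $D_n$, each lattice $E'\cap\Z^n$ has an orthogonal basis. Let $\nu$ be a shortest non-zero vector in the union of these lattices. Its conjugates in $E'$ are minimal vectors of $E'\cap\Z^n$, so there are at most $2n$ of them.

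In types $G_2,F_4,E_6,E_7,E_8$, suppose first that $E\in\mathcal F$. Then we take $\nu$ in a $W_J$-orbit of size $6,24,27,56,240$, respectively. Otherwise we take a shortest non-zero vector of the coroot lattice in the union of the flats. A lattice of rank at most $1,3,5,6,7$ has at most $2,12,40,72,126$ minimal vectors, respectively \cite{Wa}.
\end{proof}

The exception in \eqref{num} is covered by the next lemma.

\begin{lem}\label{e8}
Let $G$ be a product of groups of type $E_8$ that are permuted transitively by $F$. Then all $F$-stable maximal tori are settled.
\end{lem}

\begin{proof}
Passing to one factor and a power of $F$, we may assume that $G$ is simple. Let $Wt$ be $F$-stable. Then $t$ has order prime to $r$, so $\mathcal Z_1(t^r)=\mathcal Z_1(t)$. The norm map raises $F$-fixed points to the $r$-th power. So $b$ takes the torus character labelled $(y,t^r)$ to the one labelled $(y^r,t)$. For a function $f$ on $\mathcal Z_1(t)$ that is invariant under conjugation by $W(t)$, put
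\[X_f=\frac1{|W(t)|}\sum_yf(y)R_{y,t^r},\qquad X'_f=\frac1{|W(t)|}\sum_yf(y)R_{y^r,t}.\]
We must show that $bX_f=X'_f$.

The space of these $f$ has a basis consisting of the traces $f_E$ of rational extensions of the $\mathcal Z_1(t)$-stable $E\in\Irr(W(t))$ \cite[3.2]{L1}. By rationality $f_E(y^r)=f_E(y)$. Hence the $X_{f_E}$ and the $X'_{f_E}$ are the orthonormal almost characters attached to the same $E$, for $G_1$ and $G_r$ respectively. Suppose that $f$ is an integral combination of the $f_E$ and that $X_f$, $X'_f$ are virtual characters. Since $r\nmid|W|$, Lemmas \ref{mult} and \ref{inv} give $bX_f\equiv X'_f\bmod r$. If in addition $\|X_f\|^2\leq144$, then \eqref{gap} yields $bX_f=X'_f$, because $4\cdot144<2\cdot17^2$. It remains to find a basis consisting of such $f$.

By \cite[4.23]{L1}, the multiplicities in both almost characters form, up to signs, the column of $E$ in the Fourier matrix of the finite group attached to the family of $E$. This group has order at most $6$, except for one family, with $t=1$, where it is $\fS_5$. In the first case we take $6f_E$.

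In the second case, $E$ is labelled by a pair $(x,\rho)$ with $x\in\fS_5$ and $\rho\in\Irr(C(x))$. The denominators in its column divide $|C(x)|$. If $x\neq1$, then $|C(x)|\leq12$, and we take $|C(x)|f_E$. The labels with $x=1$ are the six pairs $(1,\rho)$ with $\rho\neq\sgn$ \cite[4.13]{L1}. The entry in row $(x',\rho')$ and column $(1,\rho)$ is $\rho'(1)\rho(x')/|C(x')|$. For each of the six classes of elements $g\neq1$ we take
\[f=\sum_{\rho\neq\sgn}\bigl(\rho(g)-\sgn(g)\rho(1)\bigr)f_{(1,\rho)}.\]
The coefficient would vanish for $\rho=\sgn$. So the orthogonality relations for $\fS_5$ show that these six functions are linearly independent, that $X_f$ and $X'_f$ have integral multiplicities, and that $\|X_f\|^2=|C(g)|+120\leq132$.
\end{proof}

We can now finish the proof of Theorem~D. Suppose that there is an unsettled Levi subgroup. If $G$ has no factor of type $E_8$, then Lemma~\ref{choice}, \eqref{num} and Lemma~\ref{crit} provide a Levi subgroup $L$ with $\Delta_L=0$ that contains an unsettled $M$. This contradicts $\Delta_M=\Delta_LR_{M_1}^{L_1}$.

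Otherwise, an $F$-orbit of factors of type $E_8$ splits off as a direct factor of $G$. Base change and Lusztig induction are compatible with direct products, so by induction we may assume that this factor is all of $G$. By Lemma~\ref{e8}, no unsettled Levi subgroup meets $J$ in a torus. We then obtain the same contradiction with $\kappa=126$, since $2\cdot126<17^2$. \qed

\end{document}
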